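\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\CA}{\mathrm{CA}}
\newcommand{\CAN}{\mathrm{CAN}}
\newcommand{\CPHF}{\mathrm{CPHF}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Arr}{\mathcal{A}}

\title{Covering arrays from algebraic curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{This paper is about} covering arrays of high strength. A $\CA(N;t,k,q)$ is an $N\times k$ array on $q$ symbols in which any $t$ columns exhibit all $q^t$ tuples. The standard way to build one over $\fq$ is to stack $l$ linear arrays of $q^t$ rows each. Bush's construction needs only one when $k\le q+1$. Beyond that, a random choice needs about $\log_q\binom{k}{t}$ arrays, and the recent construction of Shokri, Moura and Stevens needs at least $t$.

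We show that $l$ can be bounded by the genus of a curve, whatever the strength. A curve of genus $g$ with $k$ rational points gives a covering array of every strength $t\le k$ with $l\le 1+g\ln(\sqrt q+1)/\ln(\sqrt q-1)$, for $q\ge5$. Elliptic and hyperelliptic curves give direct constructions with $l=g+1$. If $q$ is the square of a prime $p\ge5$, then $l\le 3k/(p-1)$ arrays suffice for all $k\geq q+2$ and all $t\le k$. When $t$ is proportional to $k$, this improves the probabilistic bound by a factor of order $\sqrt q/\log q$. At $t=k/2$ the asymptotic improvement starts at $q=49$, as it does for the Tsfasman--Vl\u{a}du\c{t}--Zink bound on codes.

We also prove a lower bound on $l$. For fixed $t$ and $q$, it shows that covering perfect hash families need at least $(\frac12\ln\frac t2-o(1))\log_q k$ arrays.
\end{abstract}

\section{Introduction}

\textsc{Covering arrays extend} orthogonal arrays by asking that each $t$-tuple occur at least once in any $t$ columns, rather than a prescribed number of times. Their rows serve as test suites that exercise every interaction of $t$ factors, so the aim is to have few rows. The least possible number is the covering array number $\CAN(t,k,q)$, which is at least $q^t$. We refer to \cite{Colbourn} for a survey.

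Over $\fq$, the basic building block is a linear array with $q^t$ rows. It handles a set of $t$ columns exactly when those columns are linearly independent. Bush \cite{Bush} showed that a single such array is enough for $q+1$ columns, at any strength. Raaphorst, Moura and Stevens \cite{RMS} showed that two arrays built from maximal sequences are enough for $q^2+q+1$ columns at strength $3$. The thesis of Tzanakis \cite{Tzanakis} set out to carry this method to higher strengths and to find theoretical constructions of arbitrary strength. Its stacked arrays were found by computer search, and have strength $4$ apart from one example of strength $5$.

This leaves two questions.
\begin{enumerate}
\item Can a few linear arrays go beyond Bush's $q+1$ columns at \emph{every} strength?
\item Can an algebraic choice of the arrays be substantially better than a random one as the strength grows?
\end{enumerate}
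We answer both positively. A random construction must guard against each of the $\binom kt$ sets of columns separately. If the columns are points of a curve, and each array comes from a Riemann--Roch space, then success depends only on the divisor class of the sum of the $t$ points. There are only about $q^g$ classes, and on a curve with many points this is far smaller than $\binom kt$.

Our contributions are the following.
\begin{itemize}
\item A curve of genus $g$ with $k$ rational points gives covering arrays of all strengths from roughly $g+1$ linear arrays (Theorem~\ref{thm:main}). One list of divisors serves for all $t$.
\item For elliptic and hyperelliptic curves we write these divisors down. Two arrays then reach about $q+2\sqrt q$ columns. For square $q$, about $\sqrt q/2$ arrays reach about $2q$ columns (Corollaries~\ref{cor:two} and~\ref{cor:direct}).
\item Modular curves give $\CAN(t,k,q)=O(kq^{t-1/2})$ for $q=p^2$, $p\ge5$ and $k\ge q+2$, with an absolute implied constant. For $q\ge49$ they beat the probabilistic bound in a range of strengths proportional to $k$ (Corollaries~\ref{cor:all} and~\ref{cor:asym}).
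\item We bound from below the number of arrays in any covering perfect hash family (Theorem~\ref{thm:lower}).
\end{itemize}
The upper bounds are useful when $t$ is large compared with the genus. They do not improve the known bounds for fixed $t$ and $k\to\infty$, and they do not determine the order of $\CAN(t,k,q)$.

Section~\ref{sec:prelim} collects background and earlier work. Section~\ref{sec:new} gives the construction and the main results, and Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:eval} evaluates the construction and contains the lower bound. Section~\ref{sec:future} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\textsc{Throughout}, $q$ is a prime power, $[a,b]=\{a,a+1,\dots,b\}$ and $[t]_q=(q^t-1)/(q-1)$.

\subsection{Curves over finite fields}

\subsubsection*{Divisors and the Riemann--Roch theorem}

A \emph{curve} is a smooth, projective, geometrically irreducible curve $X$ over $\fq$. We assume that it has genus $g\ge1$ and at least one rational point. Divisors are defined over $\fq$ unless we say otherwise. The facts recalled here can be found in \cite[Chapters 1 and 5]{Stichtenoth}.

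For a divisor $D$, the space $\LL(D)$ consists of $0$ and the functions $f$ with $\operatorname{div}(f)+D\ge0$. Its dimension depends only on the linear equivalence class of $D$, and does not change when the field is extended. If $K$ is a canonical divisor, the Riemann--Roch theorem states that
\[
\dim\LL(D)=\deg D+1-g+\dim\LL(K-D).
\]
Let $\Pic^d$ be the set of classes of degree $d$. Then $\Pic^0$ is a finite group whose order $h$ is the \emph{class number}, and every $\Pic^d$ is a coset of it. We write $A_n$ for the number of effective divisors of degree $n$.

\subsubsection*{The zeta function}

\begin{theorem}[Weil]\label{thm:weil}
There are real numbers $a_1,\dots,a_g$ with $|a_j|\le2\sqrt q$ such that
\[
Z(u)=\sum_{n\ge0}A_nu^n=\frac{\prod_{j=1}^g(1-a_ju+qu^2)}{(1-u)(1-qu)}.
\]
Moreover, $h=\prod_j(q+1-a_j)$ and $|X(\fq)|=q+1-\sum_ja_j$.
\end{theorem}

The curve is \emph{maximal} if every $a_j$ equals $-2\sqrt q$. The next lemma shows that $A_{g-1}$ is about $h/q$. Estimates of this kind are standard and go back to Lachaud and Martin-Deschamps \cite{LMD}. We include a proof of the forms we need.

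\begin{lemma}[Classes and effective divisors]\label{lem:zeta}
Let $\rho=4\sqrt q/(\sqrt q-1)^2$. Then:
\begin{enumerate}
\item $h\le(\sqrt q+1)^{2g}$ and $h\le\bigl(q+1+|X(\fq)|/g\bigr)^g$;
\item $A_{g-1}\le h/(\sqrt q-1)^2$;
\item $A_{g-1}\le(1+\rho^g)\,h/(q-1)$;
\item if $X$ is maximal, then $A_{g-1}<h/(q-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1 follows from Theorem~\ref{thm:weil} and the inequality of the arithmetic and geometric means.

Let $F(y)=\prod_j(y-a_j)$, so that $h=F(q+1)$, and consider the polynomial
\[
R(y)=\frac{h-F(y)}{q+1-y}.
\]
Put $y=u^{-1}+qu$. Then $\prod_j(1-a_ju+qu^2)=u^gF(y)$ and $(1-u)(1-qu)=u(y-q-1)$. Hence
\[
R(u^{-1}+qu)=u^{1-g}Z(u)-\frac{hu}{(1-u)(1-qu)}.
\]
The last fraction contains only positive powers of $u$. So, for $n\in[0,g-1]$, the coefficient of $u^{-n}$ on the left is $A_{g-1-n}$. The left side is unchanged by $u\mapsto1/(qu)$, which determines its other coefficients. Taking $u=q^{-1/2}e^{i\varphi}$, we obtain
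\begin{equation}\label{eq:cos}
R(2\sqrt q\cos\varphi)=A_{g-1}+2\sum_{n=1}^{g-1}A_{g-1-n}\,q^{n/2}\cos n\varphi .
\end{equation}
At $\varphi=0$ this gives $A_{g-1}\le R(2\sqrt q)$. Since $F(2\sqrt q)\ge0$, Statement 2 follows.

Next we average \eqref{eq:cos} over $\varphi\in[0,2\pi]$. The average of $1/(q+1-2\sqrt q\cos\varphi)$ is $1/(q-1)$, so
\[
A_{g-1}=\frac h{q-1}-\frac1{2\pi}\int_0^{2\pi}\frac{F(2\sqrt q\cos\varphi)}{q+1-2\sqrt q\cos\varphi}\,d\varphi .
\]
For $|y|\le2\sqrt q$ we have $|y-a_j|\le4\sqrt q\le\rho\,(q+1-a_j)$, and thus $|F(y)|\le\rho^gh$. This proves Statement 3. If $X$ is maximal, then $F(y)=(y+2\sqrt q)^g$ and the integral is positive. This proves Statement 4.
\end{proof}

\subsubsection*{Curves with many points}

\begin{theorem}[Modular curves \cite{Ihara,TVZ}]\label{thm:modular}
Let $p$ and $r$ be distinct primes. The reduction of $X_0(r)$ modulo $p$ has genus $g=r/12+O(1)$, with $g\le(r+1)/12$. It has at least $(p-1)(r+1)/12$ rational points over $\mathbb F_{p^2}$.
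\end{theorem}

\begin{theorem}[Drinfeld--Vl\u{a}du\c{t} bound \cite{DV}]\label{thm:dv}
For fixed $q$ and $g\to\infty$, every curve of genus $g$ satisfies $|X(\fq)|\le(\sqrt q-1+o(1))g$.
\end{theorem}

\subsection{Orthogonal and covering arrays}

\begin{definition}[Covering array]
Consider an $N\times k$ array on $q$ symbols. A set of $t$ columns is \emph{covered} if each of the $q^t$ tuples occurs as a row of the subarray on those columns. The array is a \emph{covering array of strength $t$}, denoted $\CA(N;t,k,q)$, if every set of $t$ columns is covered.
\end{definition}

A \emph{linear array} is given by a $t$-dimensional $\fq$-space $V$ and $k$ linear forms on it. Its rows are indexed by $V$, its columns by the forms, and its entries are the values of the forms. A set of $t$ columns is covered if and only if its forms are linearly independent.

\begin{definition}[Covering perfect hash family \cite{SMC}]
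A $\CPHF(l;k,q,t)$ is a list of $l$ linear arrays, each of size $q^t\times k$, such that every set of $t$ columns is covered in at least one of them.
\end{definition}

Each linear array has a zero row. Stacking the arrays and keeping one zero row turns a $\CPHF(l;k,q,t)$ into a $\CA(l(q^t-1)+1;t,k,q)$.

\subsection{Current state of research}\label{sec:state}

\subsubsection*{Bounds and asymptotics}

For fixed $t$ and large $k$, Kleitman and Spencer \cite{KS} placed $\CAN(t,k,2)$ between constant multiples of $2^t\log k$ and $t2^t\log k$. Gargano, K\"orner and Vaccaro \cite{GKV} determined the asymptotics at strength $2$. For general parameters, the upper bounds come from random arrays \cite{GSS}. Over finite fields the best of them use random linear arrays, as in Das and M\'esz\'aros \cite{DM} and Colbourn, Lanus and Sarkar \cite{CLS}.

A random linear array fails on a given $t$-set with a probability $\pi$ between $[t-1]_q/[t]_q$ and $(q+1)/q^2$. A $\CPHF(l;k,q,t)$ therefore exists once $\binom kt\pi^l<1$, which requires $l$ to be about $\log_q\binom kt$. We call this the \emph{probabilistic bound}. If $t=\lfloor\tau k\rfloor$ with $0<\tau<1$ fixed, it asks for
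\begin{equation}\label{eq:prob}
l\ge\Bigl(\frac{H(\tau)}{\log_2q}-o(1)\Bigr)k ,
\end{equation}
where $H$ is the binary entropy function. The local lemma does not change the leading term here, because almost any two $t$-sets intersect.

\subsubsection*{Algebraic constructions}

The results of \cite{Bush} and \cite{RMS} are a $\CPHF(1;q+1,q,t)$ and a $\CPHF(2;q^2+q+1,q,3)$. The closest work to ours is that of Shokri, Moura and Stevens \cite{SMS}. They generalize Bush's construction to a
\[
\CPHF\bigl((n-1)(t-1)+1;\,q^n+1,\,q,\,t\bigr)\qquad\text{for } q\ge(n-1)(t-1)+1 .
\]
Once $n\ge2$, this takes at least $t$ arrays and requires $t\le q$.

\subsubsection*{Earlier uses of curves}

Each individual array below is an algebraic geometry code of Goppa \cite{Goppa}. It is classical that linear dependence of its columns is a condition on a divisor class. For elliptic curves this has been used, for example, in secret sharing \cite{CLX}. Elliptic curves also appear in \cite{Tzanakis}, as a source of orthogonal arrays of index $q$. The idea of selecting a good divisor class by counting was used by Xing \cite{Xing} to improve a single code. What we add is to stack codes from several classes, and to bound the number needed by working in the class group.

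\section{New covering array constructions}\label{sec:new}

\subsection{Arrays from divisors}

\textsc{We fix a curve} $X$ and $k$ distinct rational points $P_0,\dots,P_{k-1}$ on it. Let $z_i$ be a local parameter at $P_i$.

\begin{definition}[Array of a divisor]\label{def:array}
Let $t\in[1,k]$ and let $E$ be a divisor of degree $0$. Put $D=E+(t+g-1)P_0$, and let $d_i$ be the coefficient of $P_i$ in $D$. By the Riemann--Roch theorem $\dim\LL(D)\ge t$, so we may fix a $t$-dimensional subspace $V\subseteq\LL(D)$. Then $\Arr_t(E)$ is the linear array with entries
\[
\Arr_t(E)_{f,i}=(z_i^{d_i}f)(P_i),\qquad f\in V,\quad i\in[0,k-1].
\]
\end{definition}

When $d_i=0$, the entry is simply $f(P_i)$. In every case it is zero if and only if $f\in\LL(D-P_i)$.

\begin{example}\label{ex:elliptic}
The elliptic curve $y^2=x^3+3x$ over $\mathbb F_5$ has $10$ rational points. Let $P_0$ be the point at infinity and $P=(0,0)$, and let $t\in[2,10]$. The array $\Arr_t(0)$ comes from the monomials $x^ay^b$ with $b\le1$ and $2a+3b\le t$. The array $\Arr_t(P-P_0)$ comes from $y/x$ together with those monomials that have $2a+3b\le t-1$.

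The first array covers $t$ points unless their sum in the group law is $P_0$. The second covers them unless their sum is $P$. No sum equals both, so we have a $\CA(2\cdot5^t-1;t,10,5)$ for each of these $t$.
\end{example}

\subsection{Main results}

We state the main theorem and derive its consequences. Its proof is in Section~\ref{sec:proof}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $X$ be a curve of genus $g\ge1$ over $\fq$ with class number $h$ and at least $k$ rational points. Let $l$ be given by any one of the following:
\begin{enumerate}
\item $l=1+\left\lfloor\dfrac{\ln h}{\ln(h/A_{g-1})}\right\rfloor$, provided that $A_{g-1}<h$;
\item $l=1+\left\lfloor g\,\dfrac{\ln(\sqrt q+1)}{\ln(\sqrt q-1)}\right\rfloor$, provided that $q\ge5$;
\item $l=g+1$, provided that $k\ge q+2$ and $X$ has a map of degree $2$ to $\mathbb P^1$ over $\fq$.
\end{enumerate}
Then there are divisors $E_0,\dots,E_{l-1}$ of degree $0$ such that, for every $t\in[1,k]$, the arrays $\Arr_t(E_0),\dots,\Arr_t(E_{l-1})$ form a $\CPHF(l;k,q,t)$. In particular,
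\[
\CAN(t,k,q)\le l(q^t-1)+1 .
\]
In the third case we may take $E_j=j(P-Q)$, where $P\ne Q$ are any two rational points with the same image in $\mathbb P^1$.
\end{theorem}

\begin{remark}
Since $\ln(\sqrt q+1)-\ln(\sqrt q-1)\le2/(\sqrt q-1)$, the second case also gives $l=g+1$ whenever $g<\frac12(\sqrt q-1)\ln(\sqrt q-1)$.
\end{remark}

Let $N_q$ be the largest number of rational points on an elliptic curve over $\fq$. It is $q+\lfloor2\sqrt q\rfloor$ or $q+\lfloor2\sqrt q\rfloor+1$; see \cite{Serre}.

\begin{corollary}[Two arrays for every strength]\label{cor:two}
For every prime power $q$ and every $t\le N_q$, there is a $\CA(2q^t-1;t,N_q,q)$.
\end{corollary}

\begin{proof}
We have $N_q\ge q+2$, and the $x$-coordinate has degree $2$. Apply the third case of Theorem~\ref{thm:main} with $g=1$.
\end{proof}

\begin{corollary}[Direct construction with about $2q$ columns]\label{cor:direct}
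Let $q=r^2$. For every strength $t$ up to the number of columns, there is
\begin{enumerate}
\item a $\CPHF(r/2+1;\,2q+1,\,q,\,t)$ if $q$ is even;
\item a $\CPHF((r+1)/2;\,2q+1-r,\,q,\,t)$ if $q$ is odd.
\end{enumerate}
\end{corollary}

\begin{proof}
For all $x\in\fq$ we have $x^{r+1}\in\mathbb F_r$. If $q$ is even, every element of $\mathbb F_r$ has trace zero from $\fq$ to $\mathbb F_2$. So the curve $y^2+y=x^{r+1}$, of genus $r/2$, has $2q+1$ rational points.

If $q$ is odd, every element of $\mathbb F_r$ is a square in $\fq$, and $x^{r+1}+1$ has $r+1$ roots in $\fq$. So the curve $y^2=x^{r+1}+1$, of genus $(r-1)/2$, has $2q+1-r$ rational points, two of them at infinity. In both cases the third case of Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}[Maximal curves]\label{cor:max}
Let $q$ be a square. A maximal curve of genus $g$ over $\fq$ gives a $\CPHF(l;\,q+1+2g\sqrt q,\,q,\,t)$ of every strength, with
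\[
l=\left\lceil \frac{2g\ln(\sqrt q+1)}{\ln(q-1)}\right\rceil .
\]
In particular, the Hermitian curve, of genus $(q-\sqrt q)/2$, gives $q^{3/2}+1$ columns with $l=(\frac12+o(1))q$.
\end{corollary}

\begin{proof}
We have $h=(\sqrt q+1)^{2g}$, and $h/A_{g-1}>q-1$ by Lemma~\ref{lem:zeta}. So the value in the first case of Theorem~\ref{thm:main} is at most the stated $l$. We repeat an array if necessary.
\end{proof}

\begin{corollary}[Any number of columns]\label{cor:all}
Let $q=p^2$ for a prime $p\ge5$, and let $k\ge q+2$. For every $t\le k$ there is a $\CPHF(l;k,q,t)$ with $l\le3k/(p-1)$. Hence
\[
\CAN(t,k,q)\le\frac{3k}{\sqrt q-1}\,q^t .
\]
\end{corollary}

\begin{proof}
Let $x=12k/(p-1)$, which exceeds $p$. By Bertrand's postulate there is a prime $r$ with $x<r\le2x$. By Theorem~\ref{thm:modular}, the curve $X_0(r)$ has at least $k$ rational points, and its genus satisfies $g\le2k/(p-1)+1/12$. Also $g\ge1$, since $k>q+1$.

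For $p\ge5$ we have $\ln(p+1)/\ln(p-1)<1.3$. The second case of Theorem~\ref{thm:main} then gives $l\le2.6\,k/(p-1)+1.11$. This is at most $3k/(p-1)$, because $k/(p-1)>6$.
\end{proof}

\begin{corollary}[Beyond the probabilistic bound]\label{cor:asym}
Let $q=p^2$ for a fixed prime $p\ge7$, and put
\[
c_q=\frac{\ln(q+\sqrt q)}{(\sqrt q-1)\ln(q-1)} .
\]
As $k\to\infty$, there is a $\CPHF(l;k,q,t)$ with $l\le(c_q+o(1))k$, uniformly for $t\le k$. Moreover,
\[
c_q<\frac{1.04}{\sqrt q-1}<\frac1{\log_2q}.
\]
\end{corollary}

\begin{proof}
Let $r$ be the least prime exceeding $12k/(p-1)$. By the prime number theorem and Theorem~\ref{thm:modular}, the curve $X_0(r)$ has at least $k$ rational points and genus $g=(1+o(1))k/(p-1)$.

Theorem~\ref{thm:dv} and Statement 1 of Lemma~\ref{lem:zeta} give $h\le(q+\sqrt q+o(1))^g$. Since $q\ge49$, we have $\rho\le7/9$. So Statement 3 of that lemma gives $h/A_{g-1}\ge q-1-o(1)$. The bound on $l$ now follows from the first case of Theorem~\ref{thm:main}.

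The ratio $\ln(q+\sqrt q)/\ln(q-1)$ decreases with $q$, and equals $1.0398\ldots$ at $q=49$. The ratio $(\sqrt q-1)/\log_2q$ increases for $q\ge49$, and equals $1.068\ldots$ at $q=49$. This proves the two inequalities.
\end{proof}

\begin{remark}
For every square $q$ there are curves of unbounded genus with $|X(\fq)|/g\to\sqrt q-1$ \cite{Ihara,GS}. The same proof therefore gives $l\le(c_q+o(1))k$ for every square $q\ge49$, along an infinite sequence of values of $k$.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Overview}

\textsc{The proof removes} $t$ and the set of columns from the problem altogether. Let
\[
\Theta=\{[M]\in\Pic^{g-1}:\LL(M)\ne0\}.
\]
These are the classes that contain an effective divisor, so $|\Theta|\le A_{g-1}$.

\begin{definition}[Avoiding family]
Divisors $E_0,\dots,E_{l-1}$ of degree $0$ form an \emph{avoiding family} if, for every divisor $M$ of degree $g-1$, there is some $j$ with $[M+E_j]\notin\Theta$.
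\end{definition}

Proposition~\ref{prop:reduce} shows that an avoiding family gives a covering perfect hash family of every strength. Proposition~\ref{prop:general} finds avoiding families of the first two sizes in Theorem~\ref{thm:main}, and Proposition~\ref{prop:hyper} gives the family in the third case. Together they prove the theorem.

\subsection{A preliminary result}

\begin{proposition}[Coverage and divisor classes]\label{prop:reduce}
If $E_0,\dots,E_{l-1}$ is an avoiding family and $t\in[1,k]$, then $\Arr_t(E_0),\dots,\Arr_t(E_{l-1})$ form a $\CPHF(l;k,q,t)$.
\end{proposition}

\begin{proof}
Let $I\subseteq[0,k-1]$ with $|I|=t$, and put $P_I=\sum_{i\in I}P_i$. The divisor $M=(t+g-1)P_0-P_I$ has degree $g-1$, so $\LL(M+E_j)=0$ for some $j$. Let $D$ and $V$ be as in Definition~\ref{def:array} for $E=E_j$. Then $D-P_I=M+E_j$.

Consider the linear map $V\to\fq^I$ that sends $f$ to the entries of its row in the columns $I$. Its kernel is $V\cap\LL(D-P_I)=0$. Both spaces have dimension $t$, so the map is a bijection. Thus $I$ is covered in $\Arr_t(E_j)$.
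\end{proof}

\subsection{First part of the proof: arbitrary curves}

Here we apply the usual greedy covering argument to the class group, instead of to the sets of columns.

\begin{proposition}\label{prop:general}
There is an avoiding family of size $l$ in the first and second cases of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Let $U_0=\Pic^{g-1}$. Given $U_j$ and $e\in\Pic^0$, let
\[
U_j(e)=\{m\in U_j: m+e\in\Theta\}.
\]
For each $m$ there are exactly $|\Theta|$ classes $e$ with $m+e\in\Theta$. So the average of $|U_j(e)|$ over $e\in\Pic^0$ is $|U_j|\,|\Theta|/h$. Choose a class $e_j$ for which $|U_j(e_j)|$ is at most this average. Let $E_j$ be a divisor in $e_j$, and set $U_{j+1}=U_j(e_j)$. By induction,
\[
|U_l|\le h\left(\frac{A_{g-1}}h\right)^l .
\]
In the first case the right side is less than $1$, by the choice of $l$. In the second case, Lemma~\ref{lem:zeta} shows that it is at most $(\sqrt q+1)^{2g}/(\sqrt q-1)^{2l}$, which is again less than $1$. So $U_l$ is empty, which means that $E_0,\dots,E_{l-1}$ is an avoiding family.
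\end{proof}

\subsection{Second part of the proof: curves of degree two}

Suppose that $x\colon X\to\mathbb P^1$ has degree $2$ and that $X$ has at least $q+2$ rational points. Then two distinct rational points $P$ and $Q$ have the same image. The dimensions of the spaces $\LL(D)$ do not depend on the field, so in this subsection we work over the algebraic closure.

A \emph{fibre} is the pullback under $x$ of a point of $\mathbb P^1$. All fibres are linearly equivalent, and $P+Q$ is one of them. We say that an effective divisor $B$ \emph{contains} a fibre $F$ if $B\ge F$. The effective canonical divisors are exactly the sums of $g-1$ fibres. This is trivial for $g=1$, and is \cite[Proposition IV.5.3]{Hartshorne} for $g\ge2$. The next lemma is a standard consequence.

\begin{lemma}\label{lem:reduced}
If $B$ is effective of degree $g$ and contains no fibre, then $\LL(B)$ consists of the constants.
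\end{lemma}

\begin{proof}
The support of $B$ has at most one point in each fibre, and a ramified point occurs in $B$ at most once. A sum of fibres that is at least $B$ must therefore have at least $\deg B=g$ terms. Hence no effective canonical divisor is at least $B$, and so $\LL(K-B)=0$. The Riemann--Roch theorem gives $\dim\LL(B)=1$.
\end{proof}

\begin{proposition}\label{prop:hyper}
The divisors $j(P-Q)$, $j\in[0,g]$, form an avoiding family.
\end{proposition}

\begin{proof}
Let $M$ have degree $g-1$. If $\LL(M)=0$, we take $j=0$. Otherwise $M$ is equivalent to an effective divisor. In that divisor we repeatedly replace any fibre other than $P+Q$ by $P+Q$. This gives
\[
M\sim B_0+aP+bQ,\qquad a,b\ge0,
\]
where $B_0$ is effective, contains no fibre, and has neither $P$ nor $Q$ in its support.

Let $j=b+1$, which lies in $[1,g]$, and let $B=B_0+(a+b+1)P$. Then
\[
M+j(P-Q)\sim B-Q .
\]
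The divisor $B$ is effective of degree $g$ and $Q$ is not in its support, so $B$ contains no fibre. By Lemma~\ref{lem:reduced}, every element of $\LL(B-Q)$ is a constant that vanishes at $Q$. Hence $\LL(M+j(P-Q))=0$.
\end{proof}

\section{Evaluation of our construction}\label{sec:eval}

\subsection{Comparison with earlier constructions}

\textsc{We begin with} the probabilistic bound. Let $q=p^2\ge49$ and $t=\lfloor\tau k\rfloor$. Comparing \eqref{eq:prob} with Corollary~\ref{cor:asym}, the number of rows is asymptotically reduced by a factor of at least
\[
\frac{H(\tau)}{c_q\log_2q}>\frac{H(\tau)(\sqrt q-1)}{1.04\log_2q}.
\]
This exceeds $1$ for $\tau$ in an interval around $1/2$, and the interval tends to $(0,1)$ as $q$ grows. When $k$ is at most a fixed power of $q$, the gain from Corollary~\ref{cor:all} is a power of $k$. For instance, take $k$ of order $q^{3/2}$ and $t=\lfloor k/2\rfloor$. Our construction has $O(t^{2/3})\,q^t$ rows, while the probabilistic bound is of order $(t/\log t)\,q^t$.

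Table~\ref{tab:compare} shows that the gain is already present over small fields.

\begin{table}[ht]
\centering
\begin{tabular}{rlrrrr}
\hline
$q$ & Curve & $g$ & $k$ & $l$, for all $t$ & $\log_q\binom{k}{\lfloor k/2\rfloor}$\\
\hline
9 & Hermitian & 3 & 28 & 4 & 8.0\\
16 & $y^2+y=x^5$ & 2 & 33 & 3 & 7.5\\
25 & Hermitian & 10 & 126 & 12 & 26.3\\
49 & Hermitian & 21 & 344 & 23 & 60.5\\
64 & $y^2+y=x^9$ & 4 & 129 & 5 & 20.9\\
256 & $y^2+y=x^{17}$ & 8 & 513 & 9 & 63.5\\
1024 & $y^2+y=x^{33}$ & 16 & 2049 & 17 & 204.3\\
\hline
\end{tabular}
\caption{The number of arrays from Corollaries~\ref{cor:direct} and~\ref{cor:max}, and the approximate probabilistic bound at strength $\lfloor k/2\rfloor$.}
\label{tab:compare}
\end{table}

For $k>q+1$, the construction of \cite{SMS} uses at least $t$ arrays. For the numbers of columns that our curves supply, ours is therefore smaller as soon as $t>l$. Every curve of genus $2$ has a map of degree $2$ to $\mathbb P^1$. So the known maximum numbers of points in genus $1$ and $2$ \cite{Serre} give Table~\ref{tab:small}.

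\begin{table}[ht]
\centering
\begin{tabular}{l*{13}{r}}
\hline
$q$ & 3&4&5&7&8&9&11&13&16&17&19&23&25\\
\hline
$l=2$ & 7&9&10&13&14&16&18&21&25&26&28&33&36\\
$l=3$ & 8&10&12&16&18&20&24&26&33&32&36&42&46\\
\hline
\end{tabular}
\caption{Values of $k$ for which a $\CA(l(q^t-1)+1;t,k,q)$ exists for all $t\le k$.}
\label{tab:small}
\end{table}

At strength $4$, the searches of \cite{Tzanakis} do better with two arrays. They reach $28$ columns for $q=16$, for example, against our $25$. The entries of Table~\ref{tab:small}, however, stay the same as the strength increases. We have not compared them entry by entry with the online covering array tables.

\subsection{A lower bound on the number of arrays}

Bush's arrays and Corollary~\ref{cor:two} use a number of arrays that does not grow with $t$. We now show that this is impossible when $k$ is large compared with $q$. The argument chooses the columns two at a time. A similar harmonic sum occurs in the bound of Fancsali and Sziklai \cite{FS} for subspaces in higgledy-piggledy position.

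\begin{theorem}[Lower bound]\label{thm:lower}
If a $\CPHF(l;k,q,t)$ exists with $k\ge t\ge2$, then
\[
l\ge1+\sum_{i=1}^{\lfloor t/2\rfloor}m_i,\qquad\text{where}\quad m_i=\left\lfloor\frac{\ln(k-t+2i-1)}{\ln[2i]_q}\right\rfloor .
\]
\end{theorem}

\begin{proof}
Suppose that $l\le\sum_im_i$. Split the arrays into groups $G_1,\dots,G_{\lfloor t/2\rfloor}$ with $|G_i|\le m_i$. In each array we regard the columns as vectors in the $t$-dimensional space of linear forms. We construct a set $I$ of $t$ columns that is dependent in every array.

We start with $I$ empty if $t$ is even, and with one arbitrary column if $t$ is odd. We then treat the groups in the order $i=\lfloor t/2\rfloor,\dots,1$. On reaching $G_i$ we have $|I|=t-2i$. For each array in $G_i$, choose a subspace $W$ of dimension $t-2i$ that contains the columns of $I$. The quotient by $W$ has $[2i]_q$ one-dimensional subspaces. Assign to each column outside $I$ one of these subspaces that contains its image.

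There are $k-t+2i$ columns outside $I$. There are at most $[2i]_q^{\,m_i}\le k-t+2i-1$ possible lists of assigned subspaces. So two columns receive the same subspace in every array of $G_i$, and we add them to $I$. In each of these arrays, the $t-2i+2$ columns of $I$ now lie in a space of dimension $t-2i+1$. They are therefore dependent, and $I$ remains dependent as it grows.

At the end, $|I|=t$ and $I$ is covered in none of the arrays. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:lower}
Every $\CPHF(l;k,q,t)$ with $k\ge t\ge2$ satisfies
\[
l\ge\tfrac12\ln\bigl(\tfrac t2\bigr)\log_q(k-t+1)-\tfrac t2+1 .
\]
\end{corollary}

\begin{proof}
Since $[2i]_q<q^{2i}$, we have $m_i\ge\log_q(k-t+1)/(2i)-1$. Also, $\sum_{i\le t/2}1/i\ge\ln(t/2)$.
\end{proof}

For $q=2$ and $k\to\infty$, this exceeds the Kleitman--Spencer lower bound by a factor of order $\log t$. If their lower bound has the right order, it therefore cannot be attained by covering perfect hash families.

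The corollary also bears on a question discussed in \cite[Section 3.3]{Tzanakis}. There, column-permuted copies of the array of a maximal sequence are stacked, with the aim of covering all $[t]_q$ columns at strength $t$. One copy suffices for $t=2$, and two suffice for $t=3$. The space $\fq^t$ is not a union of $q$ proper subspaces, so a stack of at most $q$ copies is a covering array only if it is a covering perfect hash family. Since $[t]_q-t+1\ge q^{t-1}$, the number of copies must be at least
\[
\min\bigl\{q+1,\ \tfrac12t\ln t-O(t)\bigr\}.
\]

\section{Future directions}\label{sec:future}

\textsc{We close with} three problems.

\subsubsection*{The number of arrays at high strength}
For fixed $q$ and $t=\lfloor k/2\rfloor$, Theorem~\ref{thm:lower} shows that $l\to\infty$. The upper bounds, including ours, are linear in $k$. Is a sublinear number of arrays possible? By Theorem~\ref{thm:dv}, the genus of a curve with $k$ points is itself linear in $k$. So this would require avoiding families much smaller than the genus, or a different method.

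\subsubsection*{Direct constructions on other curves}
The family in Proposition~\ref{prop:general} is found by a greedy search in the class group. It would be useful to have a formula, like that of Proposition~\ref{prop:hyper}, for an avoiding family of size $O(g)$ on the Hermitian or modular curves.

\subsubsection*{Prime fields}
Theorem~\ref{thm:main} holds over every finite field, but the asymptotic gain needs curves with many more than $g\log q$ points. Such curves of large genus are not known over prime fields. We ask whether a comparable gain is possible there, or for alphabets whose size is not a prime power.

\end{document}
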